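\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\CC}{\mathcal C}
\newcommand{\CP}{\mathcal P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\hmu}{\widehat\mu}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\id}{id}

\begin{document}

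\title{Exponential correspondence functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, over any field, a correspondence functor with finite-dimensional values which transforms disjoint unions into tensor products is the functor of a unique finite lattice. No algebra structure and no coherence condition is assumed. Over a commutative ring, the same holds locally for functors with finitely generated projective values. We deduce a classification of the exponential algebra correspondence functors of finite rank, commutative or not, in terms of finite lattices and Galois algebras.
\end{abstract}

\maketitle

\section{Introduction}

Bouc and Th\'evenaz \cite{BT1,BT2} have developed the representation theory of the category of finite sets and correspondences over a commutative ring~$k$. A central role is played by the functor $F_T$ attached to a finite lattice~$T$. In \cite[Theorem~7.4]{BT3}, they show that, when $\Spec(k)$ is connected, these functors are characterized by three properties: being a commutative algebra, an exponential property, and a splitting property. The present paper determines what the exponential property implies on its own, the splitting property being replaced by a mere finiteness condition.

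Over a field, the algebra structure turns out to be irrelevant. We prove that a functor $M$ with $\dim M(\emptyset)<\infty$ admits a natural isomorphism $M(X\sqcup\bullet)\cong M(X)^n$, where $\bullet$ is a singleton, if and only if it is a direct sum of functors $F_T$ with $|T|=n$ (Theorem~\ref{field}). In particular, any natural isomorphism $M(X\sqcup Y)\cong M(X)\otimes M(Y)$ forces a nonzero functor with finite-dimensional values to be isomorphic to $F_T$, for a unique lattice~$T$. The main tool is a way of splitting a functor $F_T$ off a shift of a given functor (Section~\ref{S:shifts}). Over an arbitrary ring, the conclusion holds locally on $\Spec(k)$ (Theorem~\ref{ring}).

In Section~\ref{S:algebra}, we return to algebra functors and remove both commutativity and splitting from the theorem of Bouc and Th\'evenaz. For connected $\Spec(k)$, the exponential algebra functors of finite rank are exactly the functors
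$$(R\otimes F_T)^{\Aut(T)},$$
where $T$ is a finite lattice and $R$ is a possibly noncommutative $\Aut(T)$-Galois algebra, and the pair $(T,R)$ is unique (Theorem~\ref{main}). Their theorem corresponds to the trivial Galois algebra. The examples of Section~\ref{S:examples} show that new functors do appear, that the word ``locally'' is needed, and that the finiteness hypotheses cannot be dropped. We do not classify the noncommutative algebra functors of infinite rank, nor those with non-projective values.

Apart from \cite{BT3}, the closest earlier work concerns the commutative case. Wadsley and Woods \cite{WW} describe symmetric monoidal functors on correspondences by means of bialgebras, and Brion \cite{Br} proves that the scheme of idempotents of a commutative algebraic semigroup is finite and reduced. Together, these results essentially account for commutative algebra functors over a field, but they do not apply without commutativity or coherence. The link between Galois algebras, twists and monoidal functors is due to Ulbrich \cite{Ul}, Movshev \cite{Mo} and Davydov \cite{Da}. The idea of simplifying a functor by shifting it is familiar from the theory of FI-modules \cite{Na}.

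Throughout, $k$ is a nonzero commutative ring, unadorned tensor products are taken over~$k$, and $V^*=\Hom_k(V,k)$.

\section{Correspondence functors}\label{S:basic}

This section fixes notation, following \cite{BT2,BT3}. For finite sets $X$ and $Y$, let $\CC(Y,X)$ be the set of subsets of $Y\times X$. These are the morphisms $X\to Y$ of a category~$\CC$, under composition of relations, with identities~$\Delta_X$. A \emph{correspondence functor} is a functor from $\CC$ to $k$-modules. If $|E|\leq|X|$, then $E$ is a retract of $X$, so that $M(E)$ is a retract of $M(X)$. We write $M^r$ for the direct sum of $r$ copies of~$M$. The \emph{shift} of $M$ by a finite set $Z$ is the functor $M_Z:X\mapsto M(X\sqcup Z)$.

For a finite lattice $T$, the module $F_T(X)$ is free on the set $T^X$, and $U\in\CC(Y,X)$ acts by
$$(U\varphi)(y)=\bigvee_{(y,x)\in U}\varphi(x).$$
The same formula defines $F_T$ for any join-semilattice with a least element. We regard a subset $S\subseteq X$ as an element of $\CC(\bullet,X)$, so that $S\varphi=\bigvee_{x\in S}\varphi(x)$, and we set
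$$\gen\varphi=\{S\varphi\mid S\subseteq X\}.$$
This subset of $T$ is closed under joins, including the empty one, hence is a lattice. A map $\chi:Y\to T$ has the form $U\varphi$ if and only if its values lie in~$\gen\varphi$. In particular, $F_T$ is generated by $\id_T\in F_T(T)$. We identify $F_T(X\sqcup Y)$ with $F_T(X)\otimes F_T(Y)$, so that $(F_T)_\bullet\cong F_T^{|T|}$. If $\CP(E)$ denotes the lattice of subsets of $E$, then $F_{\CP(E)}$ is the representable functor $k\CC(-,E)$.

A \emph{join-morphism} is a map preserving all joins, including the empty one. It induces a morphism of functors by composition, and we shall use the following result.

\begin{theorem}[{\cite[Theorem~4.8]{BT2}}]\label{ff}
For finite lattices $T$ and $T'$, the join-morphisms $T\to T'$ form a $k$-basis of $\Hom(F_T,F_{T'})$.
\end{theorem}

An \emph{algebra functor} is a functor $A$ from $\CC$ to associative unital $k$-algebras. It has a pairing
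$$\hmu_{X,Y}:A(X)\otimes A(Y)\longrightarrow A(X\sqcup Y),\qquad a\otimes b\mapsto (i_Xa)(i_Yb),$$
where $i_X$ and $i_Y$ are the graphs of the inclusions into $X\sqcup Y$. This pairing is natural and associative. The product of $A(X)$ is $\hmu_{X,X}$ followed by the action of $(\Delta_X,\Delta_X)\in\CC(X,X\sqcup X)$. For instance, $F_T$ is a commutative algebra functor under pointwise join, and its pairing is the identification made above.

\begin{definition}
A correspondence functor $M$ is \emph{exponential} if $M(\emptyset)\cong k$ and there exists an isomorphism $M(X)\otimes M(Y)\cong M(X\sqcup Y)$, natural in $X$ and~$Y$. It has \emph{finite rank} if moreover $M(\bullet)$ is a finitely generated projective $k$-module. An \emph{exponential algebra functor} is an algebra functor $A$ such that $A(\emptyset)\cong k$ and all the maps $\hmu_{X,Y}$ are bijective.
\end{definition}

In these terms, \cite[Theorem~7.4]{BT3} says that if $\Spec(k)$ is connected, a commutative exponential algebra functor $A$ with $A(\bullet)\cong k\times\cdots\times k$ is isomorphic to some~$F_T$.

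\section{Shifts}\label{S:shifts}

In this section, $k$ is a field. Let $L$ be a finite lattice. The canonical basis of $F_L^r(X)$ consists of the pairs $(i,\psi)$ with $1\leq i\leq r$ and $\psi\in L^X$. We say that $(i,\psi)$ \emph{occurs} in a subfunctor $K$ of $F_L^r$ if it has a nonzero coefficient in some element of $K(X)$.

\begin{proposition}\label{key}
Let $K$ be a nonzero subfunctor of $F_L^r$. Let $m$ be the maximum of $|\gen\psi|$ over all pairs $(i,\psi)$ occurring in~$K$, on all finite sets.
\begin{enumerate}
\item There is a constant $c$ such that $\dim K(X)\leq c\,m^{|X|}$ for all~$X$.
\item $K(E)\neq0$ whenever $|E|\geq m$.
\item There exist a finite set $Z$ and a lattice $T$ of cardinality $m$ such that $F_T$ is a direct summand of~$K_Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) A map occurring in $K$ takes at most $m$ values, so $c=r2^{|L|}$ will do.

(b) Let $X$ have minimal cardinality subject to $K(X)\neq0$, and suppose that $|X|>m$. Choose $v\in K(X)$ with a nonzero component $v_i\in F_L(X)$. Let $\varphi$ be minimal, for the pointwise order, among the maps having a nonzero coefficient in~$v_i$. There are $x\neq y$ with $\varphi(x)=\varphi(y)$. Let $U$ be the equivalence relation on $X$ whose only nontrivial class is $\{x,y\}$. Then $U\varphi=\varphi$, and $U\psi\geq\psi$ for every~$\psi$. By minimality, $\varphi$ has the same coefficient in $Uv_i$ as in $v_i$, so $Uv\neq0$. But $U$ factors through a set of cardinality $|X|-1$, on which $K$ vanishes. This contradiction gives $|X|\leq m$, and (b) follows.

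(c) Choose $v=\sum c_{i,\psi}\,(i,\psi)\in K(X)$ and a pair $(j,\varphi)$ such that $c_{j,\varphi}\neq0$ and $T=\gen\varphi$ has cardinality~$m$. Put
$$W=\{(S,S')\mid S,S'\subseteq X,\ S\varphi\neq S'\varphi\},\qquad Z=X\sqcup W.$$
For $\psi\in L^X$, define
$$\omega(\psi)=\psi\otimes\bigotimes_{(S,S')\in W}(S\psi-S'\psi)\ \in F_L(Z),$$
the differences being taken in the vector space $F_L(\bullet)$. Let $U\in\CC(Y,X)$. Expanding the tensor product, we see that $\psi\mapsto U\psi\otimes\omega(\psi)$ is the action of a signed sum of correspondences from $X$ to $Y\sqcup Z$. Therefore
\begin{equation}\label{vU}
\sum c_{i,\psi}\,\big(i,\,U\psi\otimes\omega(\psi)\big)\in K_Z(Y).
\end{equation}

Consider a term with $c_{i,\psi}\neq0$ and $\omega(\psi)\neq0$. Then $S\psi=S'\psi$ implies $S\varphi=S'\varphi$. Hence $S\psi\mapsto S\varphi$ is a well-defined surjective join-morphism $\gen\psi\to T$. It is bijective by maximality of~$m$. Its inverse gives a join-morphism $h_\psi:T\to L$ such that $\psi=h_\psi\circ\varphi$, and $h_\varphi$ is the inclusion. Summing over these terms only, we define a morphism
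$$s:F_T\longrightarrow (F_L^r)_Z,\qquad s(\chi)=\sum c_{i,\psi}\,\big(i,\,(h_\psi\circ\chi)\otimes\omega(\psi)\big).$$
Every $\chi\in T^Y$ has the form $U\varphi$, and $s(U\varphi)$ is the element~\eqref{vU}. Thus $s$ takes its values in~$K_Z$.

Let $\zeta\in L^Z$ be equal to $\varphi$ on $X$ and send $(S,S')\in W$ to $S\varphi$. The coefficient of $\zeta$ in $\omega(\psi)$ is $1$ if $\psi=\varphi$ and $0$ otherwise. Define a morphism $p:K_Z\to F_L$ by taking the $j$-th component, which lies in $F_L(Y)\otimes F_L(Z)$, and then the coefficient of $\zeta$ in the second factor. We have $ps(\chi)=c_{j,\varphi}\,\chi$.

Finally, if $\chi\in L^Y$ has a nonzero coefficient in an element of the image of~$p$, then $(j,\chi\otimes\zeta)$ occurs in~$K$. The lattice $\gen{\chi\otimes\zeta}$ contains $T$, hence equals $T$ by maximality of~$m$. So $\chi\in T^Y$. Thus $p$ maps $K_Z$ to $F_T$, and $c_{j,\varphi}^{-1}p$ is a retraction of~$s$.
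\end{proof}

The next two lemmas are variants of results of \cite{BT1,BT2}. We give short proofs.

\begin{lemma}\label{injective}
For any correspondence functor $N$ and finite set $E$, there is a natural isomorphism $\Hom(N,F_{\CP(E)})\cong N(E)^*$.
\end{lemma}

\begin{proof}
For $V\in\CC(X,E)$ and $W\in\CC(E,X)$, set $(V,W)=1$ if $WV\cap\Delta_E=\emptyset$ and $(V,W)=0$ otherwise. The first case means that $V$ is contained in the complement of the transpose of~$W$. So the matrix of this pairing is unitriangular for suitable orderings. Moreover $(UV,W)=(V,WU)$. Hence $F_{\CP(E)}\cong k\CC(E,-)^*$. A linear form $\ell$ on $N(E)$ corresponds to the morphism sending $v\in N(X)$ to $W\mapsto\ell(Wv)$.
\end{proof}

We say that $M$ has \emph{growth at most $n$}, for an integer $n\geq1$, if there is a constant $c$ such that $\dim M(X)\leq c\,n^{|X|}$ for all~$X$.

\begin{lemma}\label{embedding}
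A functor $M$ of growth at most $n$ embeds in $F_L^r$ for some $L$ and~$r$. The Krull--Remak--Schmidt theorem holds for functors of growth at most~$n$.
\end{lemma}

\begin{proof}
Let $|E|=n$. By Lemma~\ref{injective}, a basis of $M(E)^*$ gives a morphism $M\to F_{\CP(E)}^r$ which is injective at~$E$. Suppose that its kernel $N$ is nonzero. By the same lemma, $N$ has a nonzero quotient $K$ contained in some $F_{\CP(X)}$. Let $m$ be as in Proposition~\ref{key}. Part~(c) gives $\dim K(Y\sqcup Z)\geq m^{|Y|}$ for all $Y$, so $m\leq n$. Part~(b) then gives $K(E)\neq0$, although $N(E)=0$. Thus $N=0$.

Consequently, the endomorphism algebra of $M$ embeds, as a vector space, in $(M(E)^*)^r$, and is finite-dimensional. This implies the second assertion.
\end{proof}

\section{Exponential functors over a field}\label{S:field}

We keep the assumption that $k$ is a field.

\begin{theorem}\label{field}
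Let $M$ be a correspondence functor with $\dim M(\emptyset)<\infty$ and let $n\geq1$. The following conditions are equivalent.
\begin{enumerate}
\item $M_\bullet\cong M^n$.
\item $M\cong F_{T_1}\oplus\cdots\oplus F_{T_d}$ for some lattices $T_1,\ldots,T_d$ of cardinality~$n$.
\end{enumerate}
In that case $d=\dim M(\emptyset)$, and the lattices are unique up to order and isomorphism.
\end{theorem}

We first need a way of reading off multiplicities. For a finite lattice $T$, the maps $\psi$ with $\gen\psi\neq T$ span a subfunctor of~$F_T$. Let $\overline F_T$ be the functor of $\Aut(T)$-coinvariants of the quotient. Thus $\overline F_T(X)$ has a basis consisting of the $\Aut(T)$-orbits $[\psi]$ of maps $\psi\in T^X$ with $\gen\psi=T$.

\begin{lemma}\label{multiplicity}
If $|T'|=|T|$, then $\Hom(F_{T'},\overline F_T)$ has dimension $1$ if $T'\cong T$, and is zero otherwise.
\end{lemma}

\begin{proof}
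A morphism is determined by the image $w=\sum c_{[\psi]}[\psi]$ of $\id_{T'}$. Let $S\subseteq T'$ and $t=\bigvee S$. The correspondences $\binom{\Delta_{T'}}{S}$ and $\binom{\Delta_{T'}}{\{t\}}$ from $T'$ to $T'\sqcup\bullet$ agree on $\id_{T'}$, hence on~$w$:
$$\sum c_{[\psi]}\,[\psi\otimes S\psi]=\sum c_{[\psi]}\,[\psi\otimes\psi(t)].$$
The orbit $[\psi\otimes y]$ determines $[\psi]$, and an automorphism fixing $\psi$ is trivial because $\gen\psi=T$. So $c_{[\psi]}\neq0$ implies $S\psi=\psi(t)$ for every~$S$. This means that $\psi$ is a join-morphism. It is surjective, hence an isomorphism. The isomorphisms $T'\to T$, if there are any, form a single orbit, and they do induce a nonzero morphism $F_{T'}\to\overline F_T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{field}]
It is clear that (b) implies (a), with $d=\dim M(\emptyset)$. Uniqueness follows from Lemma~\ref{multiplicity}. Assume now~(a). Then $M_Z\cong M^{n^{|Z|}}$ and $\dim M(Z)=n^{|Z|}\dim M(\emptyset)$. Let $\Lambda$ be a set of representatives of the lattices of cardinality~$n$.

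\emph{Step 1. If $M\neq0$, then $F_T$ is a direct summand of $M^q$ for some $T\in\Lambda$ and some $q\geq1$.}
By Lemma~\ref{embedding}, Proposition~\ref{key} applies to $K=M$. Part~(a) gives $n\leq m$ and part~(c) gives $m\leq n$. The claim follows from part~(c), since $M_Z$ is a sum of copies of~$M$.

\emph{Step 2. Some $M^q$, with $q\geq1$, is a direct sum of functors $F_T$ with $T\in\Lambda$.}
For a functor $N$ of growth at most $n$, let $[N]$ be the vector of multiplicities of its indecomposable summands. Consider the families $(a_T)_{T\in\Lambda}$ of nonnegative real numbers such that
$$\sum_T a_T[F_T]\leq[M]$$
coordinatewise. They form a nonempty compact polytope, defined by finitely many inequalities with integer coefficients. So $\sum a_T$ attains its maximum at a rational point~$(a_T)$. Clearing denominators, we get
$$M^q\cong N\oplus\bigoplus_T F_T^{\,qa_T}$$
for some $q\geq1$ and some~$N$. Shifting by $\bullet$ and cancelling, by the Krull--Remak--Schmidt theorem, we find $N_\bullet\cong N^n$. If $N\neq0$, Step~1 applied to $N$ gives $[F_T]\leq q'[N]$ for some $T\in\Lambda$ and $q'\geq1$. Then $a_T$ can be increased by $1/(qq')$, contrary to maximality. Hence $N=0$.

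\emph{Step 3.} Applying $\Hom(-,\overline F_T)$ and Lemma~\ref{multiplicity}, we obtain
$$q\dim\Hom(M,\overline F_T)=qa_T.$$
So each $a_T$ is an integer. The equality $[M]=\sum a_T[F_T]$ now gives $M\cong\bigoplus_TF_T^{\,a_T}$.
\end{proof}

\begin{corollary}\label{exp-field}
Let $M$ be a nonzero correspondence functor with finite-dimensional values over a field. There is a natural isomorphism $M(X)\otimes M(Y)\cong M(X\sqcup Y)$ if and only if $M\cong F_T$ for a finite lattice~$T$. This lattice is unique up to isomorphism.
\end{corollary}

\begin{proof}
Given such an isomorphism, taking $Y=\emptyset$ shows that $\dim M(\emptyset)=1$. Taking $Y=\bullet$ gives $M_\bullet\cong M^n$ with $n=\dim M(\bullet)\geq1$, and Theorem~\ref{field} applies. The converse is clear.
\end{proof}

\section{Arbitrary base rings}\label{S:ring}

Now $k$ is arbitrary again. A property holds \emph{locally} if it holds over each of the rings $k[1/f_i]$, for some elements $f_1,\ldots,f_s$ generating the unit ideal.

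\begin{theorem}\label{ring}
Let $M$ be a correspondence functor such that $M(\emptyset)\cong k$ and $M_\bullet\cong M\otimes P$ for some finitely generated projective $k$-module~$P$. Then $M$ is locally isomorphic to the functor of a finite lattice. If $\Spec(k)$ is connected, this lattice is the same everywhere and is unique up to isomorphism.

In particular, this applies to every exponential functor of finite rank.
\end{theorem}

In order to lift isomorphisms from the residue fields, we use the bar construction. The functor $\CP$ sends a finite set to the free join-semilattice on it. So a finite lattice $T$ gives rise to a simplicial object $Q_j=\CP^{j+1}(T)$, $j\geq0$, in the category of lattices and join-morphisms, augmented over~$T$. For a correspondence functor $M$, we obtain a cochain complex
$$B^j(M)=\Hom(F_{Q_j},M)\cong M(\CP^j(T)).$$
Its differentials are signed sums of correspondences, so its formation commutes with any base change.

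\begin{lemma}\label{bar}
\begin{enumerate}
\item $H^0(B(M))\cong\Hom(F_T,M)$.
\item $H^1(B(F_{T'}))=0$ for every finite lattice~$T'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The diagram $Q_1\rightrightarrows Q_0\to T$ is a split coequalizer of sets. It is therefore preserved by the functors $Q\mapsto kQ^X$, and $F_{Q_1}\to F_{Q_0}\to F_T\to0$ is exact.

(b) The complex $B(F_{T'})$ is the linearization of the cosimplicial set $\Sigma^j$ of join-morphisms $Q_j\to T'$. We show that $H^1(k\Sigma)=0$ for any cosimplicial set~$\Sigma$. This is a known phenomenon (compare \cite{Bo}), but the proof is short. Write $d^i$ and $s^i$ for the cofaces and codegeneracies.

If $d^0x=d^1y$ with $x,y\in\Sigma^0$, then applying $s^0$ gives $x=y$. So, by subtracting coboundaries, we may arrange that a given cocycle $z\in k\Sigma^1$ involves no element $d^0x$ with $d^0x\neq d^1x$. Suppose that $z$ involves some $a\notin d^0\Sigma^0$. We examine the coefficient of $d^0a$ in $d^0z-d^1z+d^2z=0$. Let $b$ be involved in~$z$.
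\begin{itemize}
\item If $d^0a=d^0b$, then $a=b$.
\item If $d^0a=d^1b$, then applying $s^0$ and $s^1$ gives $a=b=d^0s^0a$, which is excluded.
\item If $d^0a=d^2b$, then applying $s^1$ gives $b=d^0x$ with $x=s^0a$, and applying $s^0$ gives $a=d^1s^0b=d^1x$. Since $b$ is involved in $z$, we have $d^0x=d^1x$. So $a=d^0x$, which is excluded.
\end{itemize}
The coefficient in question is thus that of $a$ in $z$, a contradiction. Hence $z$ only involves elements $a=d^0x=d^1x$. These satisfy $d^0a=d^1a=d^2a$, so $d^0z=0$ and $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ring}]
The modules $M(X)\cong P^{\otimes|X|}$ are finitely generated and projective. Let $\mathfrak p$ be a prime ideal, with residue field $\kappa$, and let $n$ be the rank of $P$ at~$\mathfrak p$. We have $n\geq1$, as $M(\emptyset)$ is a retract of $M(\bullet)$. By Theorem~\ref{field}, there is an isomorphism $\overline\theta:\kappa\otimes F_T\to\kappa\otimes M$ with $|T|=n$.

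Consider the complex $B^0\xrightarrow{\partial}B^1\xrightarrow{\partial'}B^2$ of free $k_{\mathfrak p}$-modules of finite rank obtained by localizing $B(M)$. By Lemma~\ref{bar}, it is exact modulo~$\mathfrak p$. We can write $B^0=B'\oplus B^0_1$ and $B^1=B'\oplus B^1_1$ in such a way that $\partial=\id\oplus\,\partial_1$ with $\partial_1\equiv0$ modulo~$\mathfrak p$. Then $\partial'$ vanishes on $B'$ and is injective on $B^1_1$ modulo $\mathfrak p$, hence split injective on~$B^1_1$. From $\partial'\partial=0$ we get $\partial_1=0$. So every element of $\Ker(\kappa\otimes\partial)$ lifts to $\Ker\partial$. By Lemma~\ref{bar}(a), after clearing denominators, there is a morphism $\theta:F_T\to M$ reducing to a nonzero multiple of~$\overline\theta$.

Let $|E|=n$. Choose $f\notin\mathfrak p$ such that, over $k[1/f]$, the module $P$ has constant rank $n$ and $\theta_E$ is surjective. At any prime of $k[1/f]$, the fibre of $M$ is the functor of a lattice of cardinality $n$, by Theorem~\ref{field}, so it is generated by its value at~$E$. Hence $\theta$ is surjective on all these fibres. By Nakayama's lemma, each $\theta_X$ is surjective over $k[1/f]$. It is bijective, because both sides are projective of rank~$n^{|X|}$.

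By uniqueness in Theorem~\ref{field}, the isomorphism type of $T$ is therefore a well-defined locally constant function on $\Spec(k)$. The theorem follows by quasi-compactness.
\end{proof}

\section{Algebra functors}\label{S:algebra}

Let $G$ be a finite group. A \emph{$G$-Galois algebra} is an associative unital $k$-algebra $R$, projective of constant rank $|G|$ over $k$, with an action of $G$ by algebra automorphisms such that the map
\begin{equation}\label{galois}
R\otimes R\longrightarrow\prod_{g\in G}R,\qquad r\otimes r'\mapsto\big(r\cdot g(r')\big)_{g\in G}
\end{equation}
is bijective. We do not require $R$ to be commutative. The trivial example is the algebra of functions $G\to k$.

We begin with the standard description of these algebras by twists (see \cite{Mo,Da}), in the form needed here. Let $C$ be a $kG$-module which is locally free of rank one over $kG$, and let $\delta:C\to C\otimes C$ be coassociative and $G$-equivariant. No counit is assumed. For a local generator $\lambda$ of $C$, we can write
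$$\delta(\lambda)=J(\lambda\otimes\lambda),\qquad J\in kG\otimes kG.$$

\begin{lemma}\label{twist}
\begin{enumerate}
\item With the product dual to $\delta$, the module $C^*$ is a $G$-Galois algebra if and only if these elements $J$ are invertible.
\item Every $G$-Galois algebra arises in this way.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may work locally, since an identity element is unique if it exists. The transpose of \eqref{galois} is the map $kG\otimes C\to C\otimes C$ given by
$$g\otimes h\lambda\mapsto(h\otimes g^{-1}h)J(\lambda\otimes\lambda)\qquad(g,h\in G).$$
It is bijective if and only if $J$ is invertible. In that case, we must still find an identity element. Let $\delta_0$ and $\epsilon$ be the usual comultiplication and counit of~$kG$. Coassociativity reads
$$(\delta_0\otimes\id)(J)\,(J\otimes1)=(\id\otimes\delta_0)(J)\,(1\otimes J).$$
Applying $\epsilon$ to the middle factor and cancelling $J$, we get $(\id\otimes\epsilon)(J)\otimes1=1\otimes(\epsilon\otimes\id)(J)$. So $(\id\otimes\epsilon)(J)$ and $(\epsilon\otimes\id)(J)$ are equal to the same invertible scalar~$c$. Then $x\lambda\mapsto c^{-1}\epsilon(x)$ is an identity element of~$C^*$.

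(b) Let $R$ be $G$-Galois and $C=R^*$. Over a residue field $\kappa$, the map \eqref{galois} gives $(\kappa\otimes R)^{|G|}\cong(\kappa G)^{|G|}$, where $G$ acts on the second factor of $R\otimes R$. By the Krull--Remak--Schmidt theorem, $\kappa\otimes R\cong\kappa G$, hence $\kappa\otimes C\cong\kappa G$. A generator lifts to a free generator of $C$ on a neighbourhood.
\end{proof}

Let $T$ be a finite lattice, $G=\Aut(T)$, and $R=C^*$ a $G$-Galois algebra. We define an algebra functor $F_{T,R}$ by
$$F_{T,R}(X)=\big(R\otimes F_T(X)\big)^G=\Hom_{kG}\big(C,F_T(X)\big).$$
On the right-hand side, the product is $(ab)(c)=\sum a(c')b(c'')$, where $\delta(c)=\sum c'\otimes c''$.

\begin{proposition}\label{construction}
$F_{T,R}$ is an exponential algebra functor of finite rank. Evaluation at a local generator of $C$ is a local isomorphism of correspondence functors $F_{T,R}\to F_T$.
\end{proposition}

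\begin{proof}
The second assertion is clear. Under this isomorphism, $\hmu_{X,Y}$ becomes the action of $J$ on $F_T(X)\otimes F_T(Y)$, which is bijective by Lemma~\ref{twist}. Moreover $F_{T,R}(\emptyset)$ is a $k$-algebra which is projective of rank one, hence equal to~$k$.
\end{proof}

We come to our main result on algebra functors.

\begin{theorem}\label{main}
Assume that $\Spec(k)$ is connected, and let $A$ be an exponential algebra functor of finite rank.
\begin{enumerate}
\item There exist a finite lattice $T$ and an $\Aut(T)$-Galois algebra $R$ such that $A\cong F_{T,R}$ as algebra functors.
\item The lattice $T$ is unique up to isomorphism and, for fixed $T$, the algebra $R$ is unique up to equivariant isomorphism.
\item $A$ is commutative if and only if $R$ is commutative.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{ring}, the functor $A$ is locally isomorphic to $F_T$, for some lattice~$T$. Let $n=|T|$, let $\Gamma$ be the monoid of join-morphisms $T\to T$, and let $G=\Aut(T)$. The non-bijective elements of $\Gamma$ span a two-sided ideal $I$ of $k\Gamma$, with quotient~$kG$. The idea is to put a comultiplication on the left $k\Gamma$-module
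$$D=\Hom(A,F_T)$$
of all morphisms of correspondence functors, and then to descend from $\Gamma$ to~$G$.

\emph{Step 1. The comultiplication.}
For a commutative $k$-algebra $k'$ and $j\geq1$, let $D_j(k')$ be the module of $k'$-linear transformations
$$k'\otimes A(X_1)\otimes\cdots\otimes A(X_j)\longrightarrow k'\otimes F_T(X_1)\otimes\cdots\otimes F_T(X_j)$$
which are natural in $X_1,\ldots,X_j$. Module homomorphisms glue along finite covers by principal open sets, so $f\mapsto D_j(k[1/f])$ defines a sheaf on $\Spec(k)$. Suppose that $\alpha:A\to F_T$ is an isomorphism over $k[1/f]$. By Theorem~\ref{ff}, applied to one variable at a time, $D_j(k')$ is free over $k'[\Gamma^j]$ on the generator $\alpha^{\otimes j}$, for every $k[1/f]$-algebra~$k'$. So these sheaves are quasi-coherent. It follows that $D=D_1(k)$ is locally free of rank one over $k\Gamma$, generated by any local isomorphism $\alpha$, and that $D^{\otimes j}\to D_j(k)$ is bijective.

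For $d\in D$, the maps $d_{X\sqcup Y}\circ\hmu_{X,Y}$ form an element of $D_2(k)$, which we write $\delta(d)=\sum d'\otimes d''\in D\otimes D$. By the relations between $\hmu$ and the product recalled in Section~\ref{S:basic}, this element is characterized by
\begin{equation}\label{measure}
d(ab)=\sum d'(a)\,d''(b)\qquad\text{for all $X$ and all }a,b\in A(X).
\end{equation}
The map $\delta$ is coassociative because $\hmu$ is associative, and it satisfies
\begin{equation}\label{equivariant}
\delta(\gamma d)=(\gamma\otimes\gamma)\,\delta(d)\qquad(\gamma\in\Gamma).
\end{equation}
For a local isomorphism $\alpha$, we have $\delta(\alpha)=J(\alpha\otimes\alpha)$ with $J\in k\Gamma\otimes k\Gamma$. This element $J$ is invertible, since $\hmu$ is an isomorphism.

\emph{Step 2. The Galois algebra.}
By \eqref{equivariant}, $\delta$ maps $ID$ into $ID\otimes ID$. So it induces a comultiplication on $C=D/ID$, which is locally free over $kG$ on the class $\overline\alpha$ of~$\alpha$. The image of $J$ in $kG\otimes kG$ is invertible. By Lemma~\ref{twist}, $R=C^*$ is a $G$-Galois algebra.

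The inclusion $\delta(ID)\subseteq ID\otimes ID$ also shows that $R$, viewed as the annihilator of $ID$, is a two-sided ideal of the associative algebra~$D^*$. Its identity element $e$ is fixed by~$G$. It is central in $D^*$, because $ex=exe=xe$ for all $x\in D^*$. Thus $x\mapsto ex$ is a multiplicative and $G$-equivariant retraction $D^*\to R$. Its transpose is a $kG$-linear section
$$\sigma:C\longrightarrow D$$
of the quotient map, and $\sigma$ commutes with the comultiplications.

\emph{Step 3. The isomorphism.}
Define a morphism of correspondence functors
$$\Theta:A\longrightarrow F_{T,R}=\Hom_{kG}(C,F_T),\qquad\Theta(a)(c)=\sigma(c)(a).$$
By \eqref{measure}, it preserves products. Hence
\begin{equation}\label{product}
\Theta_{X\sqcup Y}\circ\hmu_{X,Y}=\hmu_{X,Y}\circ(\Theta_X\otimes\Theta_Y),
\end{equation}
and both pairings are bijective. Locally, $\sigma(\overline\alpha)=u\alpha$ with $u\in1+I$. If we identify $A$ with $F_T$ by $\alpha$, and $F_{T,R}$ with $F_T$ by evaluation at $\overline\alpha$, then $\Theta$ becomes the action of~$u$.

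Pass to a residue field, and let $\rho\leq n$ be the rank of~$\Theta_\bullet$. By \eqref{product}, $\Theta_X$ has rank $\rho^{|X|}$ for $X\neq\emptyset$. On the other hand, $u-1\in I$ sends $F_T(X)$ into the span of the non-surjective maps $X\to T$, of which there are at most $n(n-1)^{|X|}$. Therefore
$$\rho^{|X|}\geq n^{|X|}-n(n-1)^{|X|}.$$
Letting $|X|$ grow, we find $\rho=n$. This holds at every prime, so $\Theta_X$ is bijective for $X\neq\emptyset$. The map $\Theta_\emptyset$ is a retract of $\Theta_\bullet$, so it is bijective too. A multiplicative bijection preserves identity elements, and (a) is proved.

\emph{Step 4. Uniqueness and commutativity.}
Suppose that $A=F_{T',R'}$. Then $T'\cong T$ by Proposition~\ref{construction} and Theorem~\ref{ring}, so we may take $T'=T$. Evaluation defines a $kG$-linear map $(R')^*\to D$, which commutes with the comultiplications by~\eqref{measure}. It sends a local generator to a local isomorphism $A\to F_T$, by Proposition~\ref{construction}. So the composite $(R')^*\to C$ is bijective, and its transpose is an equivariant isomorphism of algebras $R\cong R'$. This proves~(b).

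If $R$ is commutative, so is $F_{T,R}$. Conversely, if $A$ is commutative, then \eqref{measure} shows that $\delta$ is cocommutative, so $R$ is commutative. This proves~(c).
\end{proof}

\begin{remark}
Connectedness was only used to have a single lattice. In general, Theorem~\ref{ring} gives a finite decomposition $k=k_1\times\cdots\times k_s$ such that the lattice is constant on each factor, and the proof above applies over each~$k_i$.
\end{remark}

\begin{corollary}\label{commutative}
Assume that $\Spec(k)$ is connected, with \'etale fundamental group~$\pi$. Commutative exponential algebra functors of finite rank are classified by a finite lattice $T$ together with a conjugacy class of continuous homomorphisms $\pi\to\Aut(T)$. For such a functor $A$, the algebra $A(\bullet)$ is finite \'etale, and it is a product of copies of $k$ if and only if $A\cong F_T$ as algebra functors.
\end{corollary}

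\begin{proof}
Commutative $G$-Galois algebras are the same as $G$-torsors over $\Spec(k)$, and are classified by the conjugacy classes of continuous homomorphisms $\pi\to G$ (see \cite[Expos\'e~V]{SGA}). Sending $t\in T$ to the characteristic function of $\{s\mid s\geq t\}$ is an $\Aut(T)$-equivariant isomorphism from $F_T(\bullet)$ to the algebra of functions on~$T$. So $F_{T,R}(\bullet)$ is the finite \'etale algebra attached to the $\pi$-set~$T$. It is split if and only if $\pi\to\Aut(T)$ is trivial, in which case $R$ is trivial and $F_{T,R}\cong F_T$.
\end{proof}

The last assertion recovers \cite[Theorem~7.4]{BT3}. It also shows that, for commutative functors of finite rank, the splitting property is automatic when $\pi=1$, for instance over $\Z$ or over a separably closed field.

\begin{remark}
Over $\mathbb C$, Movshev \cite{Mo} (see also \cite{Da}) showed that $G$-Galois algebras correspond to conjugacy classes of pairs $(H,\xi)$, where $H\leq G$ and $\xi\in H^2(H,\mathbb C^\times)$ is a class whose twisted group algebra is simple. So the exponential algebra functors of finite rank over $\mathbb C$ are classified by the triples $(T,H,\xi)$ with $H\leq\Aut(T)$, up to isomorphism. Galois algebras over an arbitrary field are classified in \cite{GM}.
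\end{remark}

For comparison with Example~\ref{transcendental}, we record that finiteness is not needed in the commutative case over an algebraically closed field. This is a small variation on \cite{WW} and~\cite{Br}.

\begin{proposition}\label{infinite}
Over an algebraically closed field, every commutative exponential algebra functor $A$ is isomorphic to $F_T$ for some join-semilattice $T$ with a least element, possibly infinite.
\end{proposition}

\begin{proof}
By \cite[Corollary~6]{WW}, evaluation at $\bullet$ is an equivalence from strong symmetric monoidal functors on $(\CC,\sqcup)$ to commutative and cocommutative bialgebras satisfying $\mu\delta=\id$. The group-like elements of $A(\bullet)$ are thus idempotent and form a join-semilattice~$T$. It suffices to show that they span $A(\bullet)$. Otherwise, some finite-dimensional subcoalgebra has a non-reduced dual algebra. Then there are $g\in T$ and $x\neq0$ with $\delta(x)=g\otimes x+x\otimes g$. This gives $x=2gx$, hence $gx=2gx$. So $gx=0$ and $x=0$, a contradiction.
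\end{proof}

\section{Examples}\label{S:examples}

The first two examples describe functors which appear in Theorem~\ref{main} but not in \cite{BT3}. The others show the limits of our results.

\begin{example}
Let $k$ be a field of characteristic different from~$2$. Let $T$ be the lattice with seven elements
$$\hat0<a,a'<m<b,b'<\hat1,$$
where $a,a'$ are incomparable, as are $b,b'$. The two transpositions generate $G=\Aut(T)\cong(\Z/2)^2$. Let them act on $R=M_2(k)$ by conjugation by
$\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
Then $R$ has a basis of invertible eigenvectors, one for each character of $G$, so $R$ is $G$-Galois. The algebra $F_{T,R}(X)$ is the product of the fixed algebras $R^{G_\varphi}$, where $\varphi$ runs over representatives of the orbits of $G$ on $T^X$ and $G_\varphi$ is its stabilizer. We find $F_{T,R}(\bullet)\cong k^7$, whereas the free orbit of $(a,b)$ gives a factor $M_2(k)$ of $F_{T,R}(\bullet\sqcup\bullet)$. So the exponential and splitting properties together do not imply commutativity. Nevertheless $F_{T,R}\cong F_T$ as correspondence functors, by Corollary~\ref{exp-field}.
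\end{example}

\begin{example}
Let $T=\CP(\{1,2\})$, so that $\Aut(T)$ has order $2$ and $F_{T,R}(\bullet)\cong k\times k\times R$. The choice $k=\mathbb R$, $R=\mathbb C$ gives a commutative exponential algebra functor which is not split.

Now let $k$ be a Dedekind domain containing $1/2$, with an invertible module $\Lambda$ of order $2$ in the Picard group. An isomorphism $\Lambda\otimes\Lambda\cong k$ makes $R=k\oplus\Lambda$ a Galois algebra. The module $F_{T,R}(\bullet)$ has determinant $\Lambda$, so it is not free. Thus the isomorphism in Theorem~\ref{ring} need not exist globally.
\end{example}

\begin{example}
For the lattice $T$ with two elements, write $F_T=\underline k\oplus S$, where $\underline k$ is the constant functor and $S$ is the kernel of the augmentation. Then
$$S(X\sqcup Y)\cong S(X)\oplus S(Y)\oplus\big(S(X)\otimes S(Y)\big).$$
Over $\Z$, it follows that $A=F_T/2S$ is a commutative exponential algebra functor with $A(\bullet)\cong\Z\times\Z/2$. So projectivity cannot be omitted from Theorems \ref{ring} and~\ref{main}.

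Over a field, the same formula shows that $M=\underline k\oplus\bigoplus_{i\in\N}S$ is exponential. All its finitely generated subfunctors have growth at most~$2$. An infinite join-semilattice has finite sub-semilattices with more than two elements, so $M$ is not the functor of any join-semilattice. Thus finite-dimensionality cannot be omitted from Corollary~\ref{exp-field}.
\end{example}

\begin{example}\label{transcendental}
In view of Proposition~\ref{infinite}, one might expect every exponential algebra functor over a field to be a directed union of exponential algebra functors of finite rank. This is false. We use the twist attached by Etingof and Gelaki \cite{EG} to a bijective $1$-cocycle, here for an infinite group.

Let $k$ be a field of characteristic different from~$2$. Let $N$ be the maximal ideal of the local ring $\mathbb F_2[t]_{(t)}$, let $H$ be the multiplicative group $1+N$, and let $\widehat N=\Hom(N,\{\pm1\})$. Let $T$ be the semilattice of finite subsets of $H\times\{\pm1\}$. The group $H$ acts on $T$ by translation, and $\chi\in\widehat N$ acts by $(h,\varepsilon)\mapsto(h,\chi(ht)\varepsilon)$. On the orbit of any element of $T^X$, the action of $\chi$ only depends on its restriction to a finite subgroup of~$N$. So $F_T$ is graded by $N$, as an algebra functor, where $\chi$ acts by $\chi(a)$ in degree~$a$. An element $h\in H$ maps degree $a$ to degree~$ha$.

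For $v$ of degree $a$, define
$$v*w=v\cdot\big((1+a)w\big),$$
where $1+a$ acts as an element of~$H$. If $w$ has degree $b$, then the degree $c$ of $v*w$ satisfies $1+c=(1+a)(1+b)$. Hence $*$ is associative. It has the same identity element as before and is compatible with correspondences. The new pairing is the old one composed with the bijection $v\otimes w\mapsto v\otimes(1+a)w$. We thus obtain an exponential algebra functor~$A$.

The element $v_h=\{(h,1)\}-\{(h,-1)\}$ of $A(\bullet)$ has degree~$ht$. The $j$-th power of $v_1$ for the product $*$ is
$$v_1\,v_{1+t}\cdots v_{(1+t)^{j-1}},$$
which is a nonzero linear combination of subsets of cardinality~$j$. These powers are linearly independent, so $v_1$ lies in no finite-dimensional subalgebra of~$A(\bullet)$.
\end{example}

\begin{thebibliography}{SGA}

\bibitem[BT1]{BT1} S.~Bouc, J.~Th\'evenaz, Correspondence functors and finiteness conditions, \emph{J.~Algebra} 495 (2018); arXiv:1902.05447.

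\bibitem[BT2]{BT2} S.~Bouc, J.~Th\'evenaz, Correspondence functors and lattices, \emph{J.~Algebra} 518 (2019); arXiv:1902.05444.

\bibitem[BT3]{BT3} S.~Bouc, J.~Th\'evenaz, Tensor product of correspondence functors, arXiv:1903.01750.

\bibitem[Bo]{Bo} A.~K.~Bousfield, On the homology spectral sequence of a cosimplicial space, \emph{Amer. J. Math.} 109 (1987).

\bibitem[Br]{Br} M.~Brion, On algebraic semigroups and monoids, II, arXiv:1303.3955.

\bibitem[Da]{Da} A.~Davydov, Galois algebras and monoidal functors between categories of representations of finite groups, \emph{J.~Algebra} 244 (2001).

\bibitem[EG]{EG} P.~Etingof, S.~Gelaki, A method of construction of finite-dimensional triangular semisimple Hopf algebras, \emph{Math. Res. Lett.} 5 (1998).

\bibitem[GM]{GM} C.~Galindo, M.~Medina, On the classification of Galois objects for finite groups, arXiv:1006.3872.

\bibitem[Mo]{Mo} M.~Movshev, Twisting in group algebras of finite groups, \emph{Funct. Anal. Appl.} 27 (1993).

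\bibitem[Na]{Na} R.~Nagpal, \emph{FI-modules and the cohomology of modular representations of symmetric groups}, Ph.D. thesis, University of Wisconsin--Madison, 2015.

\bibitem[SGA]{SGA} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA~1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[Ul]{Ul} K.-H.~Ulbrich, Fibre functors of finite dimensional comodules, \emph{Manuscripta Math.} 65 (1989).

\bibitem[WW]{WW} S.~Wadsley, N.~Woods, PROPs for linear systems, arXiv:1505.00048.

\end{thebibliography}

\end{document}
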